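\documentclass{article}
\usepackage[USenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{notation}[defi]{Notation}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{question}[defi]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\SL}{\textnormal{SL}}
\newcommand{\EL}{\textnormal{EL}}

\title{Commutators in finite local rings and the lower central series of the units of an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

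\maketitle

\begin{abstract}
We prove a commutator inclusion for the units of a finite local ring, and use it to show that the lower central series of the unit group of $\Z G$ need not restrict to the lower central series of the finite group $G$. There are counterexamples among $p$-groups for every odd prime $p$.
\end{abstract}

\section{Introduction}

A finite group $G$ sits inside the group $V(\Z G)$ of units of augmentation one of its integral group ring, and a basic problem is to decide which parts of the structure of $G$ are induced from $V(\Z G)$. For the lower central series this means comparing $\gamma_n(G)$ with
$$U_n(G)=G\cap\gamma_n(V(\Z G)).$$
If $\Delta$ is the augmentation ideal of $\Z G$, then $\gamma_n(V(\Z G))\subseteq 1+\Delta^n$. Hence
$$\gamma_n(G)\leq U_n(G)\leq D_n(G),$$
where $D_n(G)=G\cap(1+\Delta^n)$ is the $n$th dimension subgroup. The question whether $U_n(G)=\gamma_n(G)$ for every finite group $G$ and every $n$ arises in the work of B\"achle, Maheshwary and Margolis on the abelianization of $V(\Z G)$; see \cite{BMM} and the survey \cite{Maheshwary}.

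Equality is known in many cases. It holds whenever $D_n(G)=\gamma_n(G)$, and so for $n\leq 3$ (see \cite{Passi}) and, if $G$ is a $p$-group, for $n\leq p+1$ \cite{Sjogren}. It holds for all $n$ if $G$ has a normal complement in $V(\Z G)$, which by Cliff, Sehgal and Weiss \cite{CSW} covers the metabelian groups of odd order. On the other side, Rips \cite{Rips} found a $2$-group with $D_4\neq\gamma_4$, and Bartholdi and Mikhailov \cite{BM} showed that dimension quotients can have $p$-torsion for every prime $p$. The closest earlier negative result is due to Hurley and Sehgal \cite{HS}. It concerns the Lie dimension subgroups, which lie between $U_n(G)$ and $D_n(G)$ by a theorem of Gupta and Levin \cite{GL}, and says that these too can be larger than $\gamma_n(G)$. Such examples place an element $g-1$ in a certain ideal. They do not express $g$ as a product of commutators of units, and so they leave the question open.

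We answer it in the negative.

\begin{thm}[see Corollary~\ref{cor counterexample}]\label{thm intro counterexample}
Let $p$ be an odd prime and let $A$ be a finite abelian $p$-group. Then there are a finite $p$-group $G$ and an integer $n$ such that $\gamma_n(G)=1$ and $G\cap\gamma_n(V(\Z G))$ contains a copy of $A$.
\end{thm}

The proof turns any counterexample to the dimension subgroup problem among $p$-groups into a family of counterexamples to the question above, and asymptotically it loses nothing. To make this precise, let $\delta_p(c)$ be the supremum of those $n$ for which some finite $p$-group $G$ of class at most $c$ has $D_n(G)\neq 1$. Define $\upsilon_p(c)$ in the same way using $U_n(G)$.

\begin{thm}[see Corollary~\ref{cor asymptotic}]\label{thm intro asymptotic}
For every odd prime $p$, the following limits exist in $(1,\infty]$ and satisfy
$$\lim_{c\to\infty}\frac{\upsilon_p(c)}{c}=\lim_{c\to\infty}\frac{\delta_p(c)}{c}=\sup_{c\geq1}\frac{\delta_p(c)}{c}.$$
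\end{thm}

In particular the two lower central series can differ by a fixed proportion of the class of $G$.

Our groups consist of polynomial functions, extended by translations of the variables (see Section~\ref{section construction}). Differentiating in a previously unused variable writes a product of elements $b-1$ as a commutator, up to an error involving more factors. This cannot remove the error altogether, because a finite group offers only finitely many variables. The error is removed instead by Theorem~\ref{thm local rings}, a result on arbitrary finite local rings with residue field $\F_p$ which may be useful elsewhere. This gives the required commutator relations modulo every power of $p$, and in Section~\ref{section integral} we lift them to $\Z G$ using elementary matrices.

\section{Preliminaries}

Throughout, $p$ is an odd prime. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and longer commutators are left-normed. For a commutative ring $\Lambda$ we denote by $V(\Lambda G)$ the group of units of augmentation one in $\Lambda G$. If $G$ is a finite $p$-group and $\Lambda=\Z/p^a$, then $\Lambda G$ is a local ring with residue field $\F_p$, and its augmentation ideal is nilpotent.

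For a group $X$ and a finite abelian group $T$, we write $X^T$ for the group of functions $T\to X$. The wreath product $X\wr T=X^T\rtimes T$ is formed using the action $f^t(x)=f(x+t)$.

\subsection{Weighted commutators}

Let $H$ be a finite group with a family of generators, each of which is assigned a positive integer weight. The weight of an iterated commutator in these generators, with any bracketing and with at least one entry, is the sum of the weights of its entries. Let $H_w$ be the subgroup generated by the iterated commutators of weight at least $w$. The following is standard.

\begin{lemma}\label{lemma weights}
The $H_w$ are normal in $H=H_1$, and $[H_v,H_w]\leq H_{v+w}$. If $t$ is an automorphism of $H$ such that $s^t\in sH_{w+1}$ for every generator $s$ of weight $w$, then $[H_w,t]\leq H_{w+1}$ for all $w$.
\end{lemma}

\begin{proof}
Normality follows from $\kappa^s=\kappa[\kappa,s]$, and the inclusion $[H_v,H_w]\leq H_{v+w}$ can then be checked on generators. It implies that $[\kappa a,\kappa'a']\equiv[\kappa,\kappa']$ modulo $H_{v+w+1}$ whenever $\kappa\in H_v$, $a\in H_{v+1}$, $\kappa'\in H_w$ and $a'\in H_{w+1}$. By induction on the number of entries, $t$ therefore fixes every iterated commutator of weight $w$ modulo $H_{w+1}$.
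\end{proof}

\subsection{Dimension subgroups}

\begin{thm}[Bartholdi and Mikhailov \cite{BM}]\label{thm BM}
Every abelian group of bounded exponent embeds in $D_n(\Gamma)/\gamma_n(\Gamma)$ for some group $\Gamma$ and some $n$.
\end{thm}

\begin{corollary}\label{cor BM finite}
For every non-trivial finite abelian $p$-group $A$ there are an integer $n\geq 2$ and a finite $p$-group $Q$ of class less than $n$ such that $A$ embeds in $D_n(Q)$.
\end{corollary}

\begin{proof}
Homomorphisms map dimension subgroups into dimension subgroups, so in Theorem~\ref{thm BM} we may assume that $\gamma_n(\Gamma)=1$ and $A\leq D_n(\Gamma)$. Only finitely many group elements are needed to witness this inclusion, so we may also assume that $\Gamma$ is finitely generated. A finitely generated nilpotent group is residually finite. Hence $A$ maps injectively to some finite nilpotent quotient of $\Gamma$, and then to the largest $p$-quotient $Q$ of that group.
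\end{proof}

\subsection{Rational group algebras and elementary matrices}\label{section elementary}

Let $G$ be a finite $p$-group. Since $p$ is odd, every irreducible character of $G$ is induced from a linear character with the same field of values (see \cite{Roquette, Ford}). Taking one such monomial representation from each Galois orbit, we obtain an embedding
\begin{equation}\label{eqn order}
\Z G\subseteq\MM=\prod_i M_{d_i}(\OO_i),
\end{equation}
where $\MM$ is an order in $\Q G$, each $\OO_i$ is generated over $\Z$ by a root of unity of $p$-power order, and each $d_i$ is a power of $p$. In particular $d_i=1$ or $d_i\geq3$. As $\Z[1/p]G$ is a maximal order over $\Z[1/p]$, there is a $b\geq 1$ such that $p^b\MM\subseteq\Z G$.

For an ideal $\mathfrak a$ of a commutative ring $\OO$, let $\SL_d(\OO,\mathfrak a)$ be the principal congruence subgroup of level $\mathfrak a$. Let $\EL_d(\OO)$ be the group generated by the elementary matrices $e_{ij}(y)$, and let $\EL_d(\OO,\mathfrak a)$ be the normal closure in $\EL_d(\OO)$ of those with $y\in\mathfrak a$.

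\begin{prop}[see \cite{Bass, BMS}]\label{prop BMS}
Let $\OO$ be the ring of integers of a number field, let $\mathfrak a$ be an ideal of $\OO$ and let $d\geq3$. Then $\SL_d(\OO)=\EL_d(\OO)$ and $[\SL_d(\OO,\mathfrak a),\SL_d(\OO)]=\EL_d(\OO,\mathfrak a)$.
\end{prop}

\section{Commutators of units in finite local rings}

In this section we show that a unit which is close to $1$ with respect to a suitable commutator ideal falls deep into the lower central series after a single commutation. The proof combines one of the relations between Dennis--Stein symbols \cite{DS} with an argument in the manner of Herstein's work on Lie ideals \cite{Herstein}.

\begin{thm}\label{thm local rings}
Let $R$ be a finite local ring with residue field $\F_p$, and let $\cc$ be the two-sided ideal generated by the elements $v-1$ with $v\in\gamma_3(R^\times)$. Put $K_s=1+\cc^s$. Then for all $s\geq2$ we have
\begin{equation}\label{eqn one step}
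[K_{s+1},R^\times]\leq[K_s,R^\times,R^\times],
\end{equation}
and consequently $[K_s,R^\times]\leq\gamma_s(R^\times)$.
\end{thm}

\begin{proof}
Let $J$ be the radical of $R$. We have $\cc\subseteq J$, so the $K_s$ are normal $p$-subgroups of $R^\times$ and are trivial for large $s$. The last assertion follows from \eqref{eqn one step} by induction, the case $s=2$ being obvious.

We prove \eqref{eqn one step} by descending induction. Fix $s\geq2$ and put $N=[K_s,R^\times,R^\times]$. By the induction hypothesis, $[K_{s+2},R^\times]\leq N$. The group $C=[K_s,R^\times]/N$ is a central $p$-subgroup of $R^\times/N$, and we write it additively. The commutator map $K_s\times R^\times\to C$ is a homomorphism in each variable, and it vanishes when the first argument lies in $K_{s+2}$ or in $[K_s,R^\times]$.

Let $M$ be the $R$-bimodule $\cc^s/\cc^{s+2}$. Since $2s\geq s+2$, the map $x\mapsto1+x$ identifies $M$ with $K_s/K_{s+2}$. So for each $u\in R^\times$ we have an additive map
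$$\tau_u:M\longrightarrow C,\qquad x\longmapsto[1+x,u]N.$$
These maps satisfy $\tau_{uv}=\tau_u+\tau_v$ and $\tau_u(v^{-1}xv)=\tau_u(x)$ for all $v\in R^\times$. As $R$ is additively generated by its units, the second property gives
\begin{equation}\label{eqn trace}
\tau_u(rx)=\tau_u(xr)\qquad\textrm{for all $r\in R$ and $x\in M$.}
\end{equation}

Now fix $u\in1+J$. Since $p$ is odd, $u+1$ is a unit. Put $\omega=(u+1)^{-1}u$. We claim that
\begin{equation}\label{eqn compare}
\tau_{u+1}(y)=\tau_u(\omega y)\qquad\textrm{for all $y\in M$.}
\end{equation}
To see this, take $x\in\cc^s$ and consider the unit $a=u+1+ux=(u+1)(1+\omega x)$. We have
$$1+ax=(1+ux)(1+x)\qquad\textrm{and}\qquad 1+xa=(1+xu)(1+x),$$
and therefore
$$[1+ax,a]=(1+ax)^{-1}(1+xa)=\big((1+ux)^{-1}(1+xu)\big)^{1+x}=[1+ux,u]^{1+x}.$$
Thus $\tau_a(ax)=\tau_u(ux)$. Since $ax=(u+1)x$ in $M$, this reads
\begin{equation}\label{eqn odd even}
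\tau_u(ux)-\tau_{u+1}((u+1)x)=\tau_{1+\omega x}((u+1)x).
\end{equation}
For $y,z\in\cc^s$ we have $\tau_{1+y}(z)=-\tau_{1+z}(y)$, so this expression is additive in both $y$ and $z$. Replacing $x$ by $-x$ therefore leaves the right-hand side of \eqref{eqn odd even} unchanged, while it changes the sign of the left-hand side. As $C$ has odd order, both sides vanish. This proves \eqref{eqn compare}.

Define
$$\nn_u=\{r\in R\ :\ \tau_u(rM)=0\}.$$
This is a right ideal, and by \eqref{eqn trace} it is also a left ideal. Using \eqref{eqn compare}, and \eqref{eqn trace} for both $\tau_u$ and $\tau_{u+1}$, we find for $r\in R$ and $y\in M$ that
$$\tau_u(\omega ry)=\tau_{u+1}(ry)=\tau_{u+1}(yr)=\tau_u(\omega yr)=\tau_u(r\omega y).$$
So $\omega$ is central modulo $\nn_u$. Since $1-\omega=(u+1)^{-1}$, we conclude that every $u\in1+J$ is central modulo $\nn_u$.

Finally, let $v\in\gamma_2(R^\times)$. Then $uv\in1+J$, and $\tau_{uv}=\tau_u$ because $C$ is abelian. Hence $\nn_{uv}=\nn_u$. Both $u$ and $uv$ are thus central modulo $\nn_u$, and so is $v$. It follows that $\gamma_3(R^\times)$ has trivial image in $R/\nn_u$, that is, $\cc\subseteq\nn_u$. So $\tau_u$ vanishes on $\cc M=\cc^{s+1}/\cc^{s+2}$, which means that $[K_{s+1},u]\leq N$. Every unit of $R$ is the product of a central unit and an element of $1+J$, and \eqref{eqn one step} follows.
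\end{proof}

\section{Groups of polynomial functions}\label{section construction}

Starting from a finite $p$-group $Q$ of class at most $c$, we will build a group in which the elements of $Q$ are commutators of length about $k$, and whose class is at most $ck$ plus a constant. Substituting longer commutators into a counterexample to the dimension subgroup problem is an idea that appears in \cite{HS}. We carry it out with polynomial maps, for whose general theory see \cite{Leibman}.

The first step does not depend on $k$. It enlarges $Q$ so as to provide a few auxiliary commutators and three commuting copies.

\begin{notation}\label{notation P}
Let $Q$ be a non-trivial finite $p$-group of class at most $c$ and exponent $q$. Let $W=(\Z/q)^3$, with standard generators $s_1,s_2,s_3$, and let $\sigma$ generate a cyclic group of order $p$. Put
$$P_0=Q\wr W,\qquad P=P_0\wr\langle\sigma\rangle,$$
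and regard $P_0$ as one of the factors of the base group of $P$. Then $P=B\rtimes Y$, where $B=(Q^W)^{\langle\sigma\rangle}$ and $Y=W\wr\langle\sigma\rangle$. The group $B$ has class at most $c$ and exponent $q$. We denote the class of $P$ by $c_0$.

We identify $b\in Q$ with the element of $Q^W$ whose value at $\xi=(\xi_1,\xi_2,\xi_3)$ is $b$ if $\xi_3=0$, and $1$ otherwise.
\end{notation}

\begin{lemma}\label{lemma P}
\begin{enumerate}
\item For each $b\in Q$ there is a $\tilde b\in Q^W$ such that $[\tilde b^{\,i},s_1,s_2]=b^i$ for all integers $i$.
\item On any abelian subgroup of $Q$, the map $g\mapsto[g,s_3,s_3]$ is an injective homomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part take $\tilde b(\xi)=b(\xi)^{\xi_1\xi_2}$. For the second, note that $0,-1,-2$ are distinct modulo $q$. The function $[g,s_3,s_3]$ has the values $g$, $g^{-2}$, $g$ where $\xi_3=0,-1,-2$ respectively, and is trivial elsewhere.
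\end{proof}

\begin{defi}\label{def G}
Fix integers $n\geq1$ and $k\geq2$, and put $m=nk$ and $r=m^2$. Let $T=(\Z/q)^r$, with standard generators $t_1,\ldots,t_r$. For $b\in B$ and a subset $I\subseteq\{1,\ldots,r\}$ with $|I|\leq k$, the \emph{monomial} $\mu(b,I)\in P^T$ is the function
$$(x_1,\ldots,x_r)\longmapsto b^{\,\prod_{j\in I}x_j}.$$
We call $b$ its \emph{coefficient}, the members of $I$ its \emph{variables} and $k-|I|$ its \emph{codegree}. A monomial is always understood to come with a choice of the pair $(b,I)$.

Identify $P$ with the constant functions in $P^T$. We define three subgroups of $P\wr T$:
\begin{enumerate}
\item $H$ is generated by $Y$ and all monomials;
\item $H^0$ is generated by $W$ and the monomials with coefficient in $Q^W\leq P_0$;
\item $G$ is generated by $H$ and $T$.
\end{enumerate}
\end{defi}

The group $G$ is a finite $p$-group containing $P$. The translations fix $Y$, and act on monomials by
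\begin{equation}\label{eqn shift}
\mu(b,I)^{t_j}=\begin{cases}\mu(b,I)\,\mu(b,I\setminus\{j\})&\textrm{if $j\in I$,}\\ \mu(b,I)&\textrm{otherwise.}\end{cases}
\end{equation}
In particular $G=H\rtimes T$. This notation remains in force until the end of the section.

\begin{prop}\label{prop class}
The class of $G$ is at most $ck+c_0$.
\end{prop}

\begin{proof}
Give each element of $Y$ weight $1$, and give a monomial of codegree $w$ weight $w+1$. By \eqref{eqn shift} and Lemma~\ref{lemma weights} we have $[H_w,G]\leq H_{w+1}$ for all $w$. Since $T$ is abelian, so is $G/H_2$, and therefore $\gamma_w(G)\leq H_w$ for all $w\geq2$.

Consider a non-trivial iterated commutator in the generators of $H$. It has at most $c_0$ entries, because $P^T$ has class $c_0$. At most $c$ of these are monomials, because the monomials lie in the normal subgroup $B^T$, which has class at most $c$. Its weight is therefore at most $c_0+ck$. So $H_{ck+c_0+1}=1$.
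\end{proof}

We now turn to units. Let $\Lambda=\Z/p^a$ for some $a\geq1$. Not every unit of $\Lambda G$ lifts to a unit of $\Z G$, so we have to take our commutators in a smaller group. For any finite $p$-group $G$ put
$$E(\Lambda G)=G\cdot\gamma_2(V(\Lambda G)).$$
This is a normal subgroup of $V(\Lambda G)$, and in this section we abbreviate it to $E$.

By a \emph{word} of length $l$ we mean a product $(\mu_1-1)\cdots(\mu_l-1)$ in $\Lambda H^0$, where the $\mu_i$ are monomials with coefficients in $Q$. Its codegree is the sum of the codegrees of the $\mu_i$. For $d\geq1$, $w\geq0$ and $0\leq\rho\leq r$, let $F_\rho(d,w)$ be the additive span of the words of length at least $d$ and codegree at least $w$ whose variables all lie in $\{1,\ldots,\rho\}$. Clearly
\begin{equation}\label{eqn products}
F_\rho(d,w)\,F_\rho(d',w')\subseteq F_\rho(d+d',w+w').
\end{equation}
As the augmentation ideal is nilpotent, $1+F_\rho(d,w)$ is a subgroup of $V(\Lambda G)$. It has $1+F_\rho(d+1,w)$ as a normal subgroup, with quotient the additive group $F_\rho(d,w)/F_\rho(d+1,w)$.

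\begin{lemma}\label{lemma fresh variables}
Suppose that $\rho'=\rho+m\leq r$. Let $X$ be a word of length $d$ and codegree at least $m$, with variables in $\{1,\ldots,\rho\}$. Then $\gamma_m(E)$ contains an element of $1+X+F_{\rho'}(d+1,m)$.
\end{lemma}

\begin{proof}
Write $F=F_{\rho'}$, and put $\partial_jZ=Z^{t_j}-Z$ for $Z\in\Lambda G$. If $j$ is a variable of the monomial $\mu$, and $\mu'$ is obtained by deleting it, then \eqref{eqn shift} gives
$$\partial_j(\mu-1)=(\mu'-1)+(\mu-1)(\mu'-1).$$
Otherwise $\partial_j(\mu-1)=0$. Expanding products, we obtain two facts. Firstly, $\partial_jF(l,w)\subseteq F(l,w+1)$. Secondly, if $Z$ is a word of length $d$ and codegree at least $w$ in which the variable $j$ occurs in exactly one factor, then $\partial_jZ$ is congruent modulo $F(d+1,w+1)$ to the word obtained from $Z$ by deleting this variable.

Since $X$ has codegree at least $m$, we can distribute the $m$ new variables $\rho+1,\ldots,\rho+m$ among its factors, using each exactly once, so that no factor has more than $k$ variables. Call the resulting word $X_0$. Let $X_i$ be obtained from $X_0$ by deleting the variables $\rho+1,\ldots,\rho+i$. Then $X_i$ has codegree at least $i$, and $X_m=X$. Define
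$$u_0=1+X_0,\qquad u_{i+1}=[u_i,t_{\rho+i+1}]=1+u_i^{-1}\,\partial_{\rho+i+1}u_i\qquad(0\leq i<m).$$
We claim that $u_i\in1+X_i+F(d+1,i)$. This is clear for $i=0$. If it holds for $i$, then the two facts above give
$$\partial_{\rho+i+1}u_i\in X_{i+1}+F(d+1,i+1).$$
Moreover $u_i^{-1}\in1+F(d,i)$, so by \eqref{eqn products} multiplication by $u_i^{-1}$ preserves this coset. This proves the claim for $i+1$.

Finally, $u_1\in\gamma_2(V(\Lambda G))\leq E$ and $T\leq E$. So $u_m\in\gamma_m(E)$ is the required element.
\end{proof}

\begin{lemma}\label{lemma three copies}
We have $\gamma_m(V(\Lambda H^0))\leq\gamma_m(E)$.
\end{lemma}

\begin{proof}
Since $H^0\leq P_0^T$ and $p\geq3$, the group $H^0$ and its conjugates by $\sigma$ and $\sigma^2$ centralize one another. The same is then true of their group rings. Given $v_1,\ldots,v_m\in V(\Lambda H^0)$, put
$$\hat v_1=[v_1^{-1},\sigma]=v_1(v_1^{\sigma})^{-1},\qquad \hat v_i=[v_i^{-1},\sigma^2]=v_i(v_i^{\sigma^2})^{-1}\quad(i\geq2).$$
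These elements lie in $E$, and $[\hat v_1,\ldots,\hat v_m]=[v_1,\ldots,v_m]$ because $m\geq2$.
\end{proof}

\begin{prop}\label{prop mod pa}
Let $g\in Q$, and suppose that $g-1$ lies in the $n$th power of the augmentation ideal of $\Lambda Q$. Then $[g,s_3]\in\gamma_m(E(\Lambda G))$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eqn approximation}
g\in\gamma_m(E)\cdot\big(1+F_{(d-n)m}(d,m)\big)\qquad\textrm{for $n\leq d\leq m$.}
\end{equation}
The elements of $Q$ are monomials of codegree $k$ without variables. So $g-1\in F_0(n,nk)$, which is the case $d=n$. Suppose that $d<m$ and that $g\in\gamma_m(E)(1+Z)$ with $Z\in F_\rho(d,m)$, where $\rho=(d-n)m$. Note that $\rho+m\leq m^2=r$. Modulo $F_\rho(d+1,m)$, the element $Z$ is a sum of words of length $d$ and codegree at least $m$, with variables in $\{1,\ldots,\rho\}$. Here repetitions are allowed, and no coefficients are needed since $\Lambda=\Z/p^a$. Apply Lemma~\ref{lemma fresh variables} to each of these words, and let $u\in\gamma_m(E)$ be the product of the resulting elements. Then $u\in1+Z+F_{\rho+m}(d+1,m)$, and so $u^{-1}(1+Z)\in1+F_{\rho+m}(d+1,m)$. This proves \eqref{eqn approximation}.

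Taking $d=m$, we can write $g=ue$ with $u\in\gamma_m(E)$ and $e\in1+F_r(m,m)$. Let $R=\Lambda H^0$, and let $\cc$ be the ideal of $R$ defined in Theorem~\ref{thm local rings}. For $b\in Q$, the first part of Lemma~\ref{lemma P}, applied at each point of $T$, gives
$$\mu(b,I)=[\mu(\tilde b,I),s_1,s_2]\in\gamma_3(H^0).$$
Hence every factor of a word lies in $\cc$, and $e\in1+\cc^m$. Since $R^\times=\Lambda^\times\times V(\Lambda H^0)$, Theorem~\ref{thm local rings} and Lemma~\ref{lemma three copies} show that
$$[e,s_3]\in\gamma_m(R^\times)=\gamma_m(V(\Lambda H^0))\leq\gamma_m(E).$$
As $\gamma_m(E)$ is normal in $V(\Lambda G)$, it also contains $[g,s_3]=[u,s_3]^e\,[e,s_3]$.
\end{proof}

Note that $G$ does not depend on $a$. For $g\in D_n(Q)$ the proposition therefore gives a relation in one fixed group modulo every power of $p$.

\section{Units of integral group rings}\label{section integral}

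The subgroup $\gamma_m(V(\Z G))$ need not be defined by congruence conditions, so relations modulo powers of $p$ do not immediately give relations over $\Z$. One further commutator takes care of this.

\begin{prop}\label{prop lifting}
Let $G$ be a finite $p$-group and let $m\geq2$. Suppose that $h\in G$ lies in $\gamma_m(E((\Z/p^a)G))$ for every $a\geq1$. Then $[h,z]\in\gamma_{m+1}(V(\Z G))$ for every $z\in\gamma_2(G)$.
\end{prop}

\begin{proof}
Write $V=V(\Z G)$, and let $\MM$ and $b$ be as in Section~\ref{section elementary}. Put
$$S=\prod_i\SL_{d_i}(\OO_i),\qquad S(p^j)=\prod_i\SL_{d_i}(\OO_i,p^j\OO_i).$$
The factors with $d_i=1$ are trivial, so the elements of $S$ have augmentation one. Since $p^b\MM\subseteq\Z G$, we have $S(p^b)\leq V$.

Let $a=b(m+1)$. The relation $[e_{ij}(x),e_{jl}(y)]=e_{il}(xy)$, for distinct $i,j,l$, shows that $\gamma_{m+1}(S(p^b))$ contains all elementary matrices of level $p^a$ in each factor of degree at least $3$. This subgroup is normal in $S$, so Proposition~\ref{prop BMS} gives
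\begin{equation}\label{eqn congruence}
[S(p^a),S]\leq\gamma_{m+1}(S(p^b))\leq\gamma_{m+1}(V).
\end{equation}

Put $\Lambda=\Z/p^a$. We claim that the image of $V$ in $V(\Lambda G)$ contains $E(\Lambda G)$. It certainly contains $G$. As $\Z_pG$ is local, any commutator of two elements of $V(\Lambda G)$ lifts to a commutator $v$ of two elements of $V(\Z_pG)$, and $v$ has determinant one in every factor of $\MM\otimes\Z_p$. The special linear groups over the local rings $\OO_i/p^{a+b}\OO_i$ are generated by elementary matrices. So there is a $v'\in S$ which is congruent to $v$ modulo
$$p^{a+b}(\MM\otimes\Z_p)\subseteq p^a\Z_pG.$$
The same congruence holds between the inverses. Thus $v'$ and its inverse lie in $\MM\cap\Z_pG$, and this intersection is $\Z G$ because $\MM/\Z G$ is a finite $p$-group. Hence $v'\in V$, and $v'$ has the same image as $v$ in $V(\Lambda G)$. This proves the claim.

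By the claim and the hypothesis, there is a $y\in\gamma_m(V)$ with $y\equiv h$ modulo $p^a\Z G$. Mapping to the commutative ring $\Lambda[G/\gamma_2(G)]$ shows that $h\in\gamma_2(G)$. So $h$, $y$ and $z$ all lie in $\gamma_2(V)\leq S$, and $x=y^{-1}h$ lies in $V\cap S(p^a)$. Using \eqref{eqn congruence} we conclude that
$$[h,z]=[y,z]^x\,[x,z]\in\gamma_{m+1}(V).\qedhere$$
\end{proof}

\begin{thm}\label{thm transfer}
Let $Q$ be a non-trivial finite $p$-group of class at most $c$. Then there is a constant $c_0$ with the following property. For all $n\geq1$ and $k\geq2$ there is a finite $p$-group $G$ of class at most $ck+c_0$ such that every abelian subgroup of $D_n(Q)$ embeds in $U_{nk+1}(G)$.
\end{thm}

\begin{proof}
Take $c_0$ as in Notation~\ref{notation P} and $G$ as in Definition~\ref{def G}. The bound on the class is Proposition~\ref{prop class}. Let $g\in D_n(Q)$. By Proposition~\ref{prop mod pa}, the element $h=[g,s_3]$ satisfies the hypothesis of Proposition~\ref{prop lifting} with $m=nk$. Take
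$$z=[s_3^{-1},\sigma]=s_3(s_3^\sigma)^{-1}\in\gamma_2(G).$$
Since $s_3^\sigma$ centralizes $P_0$, we get $[g,s_3,s_3]=[h,z]\in U_{nk+1}(G)$. The result now follows from the second part of Lemma~\ref{lemma P}.
\end{proof}

\begin{corollary}\label{cor counterexample}
For every finite abelian $p$-group $A$ there are a finite $p$-group $G$ and an integer $\ell$ such that $\gamma_\ell(G)=1$ and $A$ embeds in $U_\ell(G)$.
\end{corollary}

\begin{proof}
We may assume that $A\neq1$. Choose $Q$ and $n$ as in Corollary~\ref{cor BM finite}, and apply Theorem~\ref{thm transfer} with $c=n-1$ and $k=\max(c_0,2)$. The resulting group has class at most $(n-1)k+c_0\leq nk$, so we can take $\ell=nk+1$.
\end{proof}

\begin{corollary}\label{cor asymptotic}
Let $\lambda_p=\sup_{c\geq1}\delta_p(c)/c$. Then $\lambda_p>1$, and both $\upsilon_p(c)/c$ and $\delta_p(c)/c$ tend to $\lambda_p$ as $c\to\infty$.
\end{corollary}

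\begin{proof}
We have $\lambda_p>1$ by Corollary~\ref{cor BM finite}. Suppose that $Q$ is a finite $p$-group of class at most $c$ with $D_n(Q)\neq1$. By Theorem~\ref{thm transfer} we have $\upsilon_p(ck+c_0)>nk$ for all $k\geq2$. Since $\upsilon_p$ is non-decreasing, it follows that $\liminf_{j\to\infty}\upsilon_p(j)/j\geq n/c$. Taking the supremum over all such $Q$, $c$ and $n$, this lower limit is at least $\lambda_p$. On the other hand $\upsilon_p(j)\leq\delta_p(j)\leq\lambda_pj$ for all $j$, because $U_n(G)\leq D_n(G)$.
\end{proof}

\section{The modular case and open questions}

Over $\F_p$ the construction needs neither Theorem~\ref{thm BM} nor Proposition~\ref{prop lifting}, since cyclic groups already have long modular dimension series. In this case the discrepancy is not bounded by any multiple of the class.

\begin{prop}
For every integer $N\geq 1$ there is a non-trivial finite $p$-group $G$, of class $c$ say, such that $G\cap\gamma_{Nc}(V(\F_pG))\neq1$.
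\end{prop}

\begin{proof}
Choose a power $n$ of $p$ with $n\geq2N$. Let $Q=\langle b\rangle$ be cyclic of order $pn$, and put $g=b^n$. Then $g-1=(b-1)^n$ in $\F_pQ$. Take $k=\max(c_0,2)$ in Definition~\ref{def G}. By Proposition~\ref{prop class} the class $c$ of $G$ is at most $2k$, so $nk\geq Nc$. By Proposition~\ref{prop mod pa} the non-trivial element $[g,s_3]$ lies in $\gamma_{nk}(V(\F_pG))$.
\end{proof}

By Corollary~\ref{cor asymptotic}, the analogous statement for $\Z G$ holds if and only if $\lambda_p=\infty$, which is a question about dimension subgroups alone.

Our results do not cover the prime $2$. The proof of Theorem~\ref{thm local rings} uses that $u+1$ is a unit for $u\in1+J$, and that $C$ has odd order. The proof of Proposition~\ref{prop lifting} uses that $\Q G$ has no quaternionic components and no components of degree $2$.

\begin{question}
Is there a finite $2$-group $G$ with $U_n(G)\neq\gamma_n(G)$ for some $n$?
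\end{question}

The values of $n$ produced by Corollary~\ref{cor counterexample} are large, while equality for all finite groups is known only up to $n=3$.

\begin{question}
What is the least $n$ for which some finite group $G$ has $U_n(G)\neq\gamma_n(G)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BMM}
A.~B\"achle, S.~Maheshwary and L.~Margolis.
Abelianization of the unit group of an integral group ring.
\emph{Pacific J. Math.}, 312:309--334, 2021.

\bibitem{BM}
L.~Bartholdi and R.~Mikhailov.
Group and Lie algebra filtrations and homotopy groups.
\emph{J. Topol.}, 16:822--853, 2023.

\bibitem{Bass}
H.~Bass.
$K$-theory and stable algebra.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 22:5--60, 1964.

\bibitem{BMS}
H.~Bass, J.~Milnor and J.-P.~Serre.
Solution of the congruence subgroup problem for $\SL_n$ ($n\geq3$) and $\textnormal{Sp}_{2n}$ ($n\geq2$).
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 33:59--137, 1967.

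\bibitem{CSW}
G.~H. Cliff, S.~K. Sehgal and A.~R. Weiss.
Units of integral group rings of metabelian groups.
\emph{J. Algebra}, 73:167--185, 1981.

\bibitem{DS}
R.~K. Dennis and M.~R. Stein.
The functor $K_2$: a survey of computations and problems.
In \emph{Algebraic $K$-theory II}, Lecture Notes in Math. 342, pages 243--280. Springer, 1973.

\bibitem{Ford}
C.~E. Ford.
Characters of $p$-groups.
\emph{Proc. Amer. Math. Soc.}, 101:595--601, 1987.

\bibitem{GL}
N.~Gupta and F.~Levin.
On the Lie ideals of a ring.
\emph{J. Algebra}, 81:225--231, 1983.

\bibitem{Herstein}
I.~N. Herstein.
\emph{Topics in ring theory}.
University of Chicago Press, 1969.

\bibitem{HS}
T.~C. Hurley and S.~K. Sehgal.
The Lie dimension subgroup conjecture.
\emph{J. Algebra}, 143:46--56, 1991.

\bibitem{Leibman}
A.~Leibman.
Polynomial mappings of groups.
\emph{Israel J. Math.}, 129:29--60, 2002.

\bibitem{Maheshwary}
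S.~Maheshwary.
The lower central series of the unit group of an integral group ring.
\emph{Indian J. Pure Appl. Math.}, 52:709--712, 2021.

\bibitem{Passi}
I.~B.~S. Passi.
\emph{Group rings and their augmentation ideals}.
Lecture Notes in Math. 715. Springer, 1979.

\bibitem{Rips}
E.~Rips.
On the fourth integer dimension subgroup.
\emph{Israel J. Math.}, 12:342--346, 1972.

\bibitem{Roquette}
P.~Roquette.
Realisierung von Darstellungen endlicher nilpotenter Gruppen.
\emph{Arch. Math.}, 9:241--250, 1958.

\bibitem{Sjogren}
J.~A. Sjogren.
Dimension and lower central subgroups.
\emph{J. Pure Appl. Algebra}, 14:175--194, 1979.

\end{thebibliography}

\end{document}
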